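\documentclass[aps,10pt,prc,tightenlines,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Thermodynamic Bounds on Charmonium Regeneration at LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charmonium regeneration in heavy-ion collisions is proportional to an
equilibrium limit which transport models compute from an assumed in-medium
potential. We express this limit through euclidean quantities and bound it
from both sides. The bounds hold for nonrelativistic charm quarks with a
position-dependent coupling of any strength to the medium, and for any shape
of the spectral functions. At fixed fugacity the $J/\psi$ density is at least
that of a gas with the vacuum mass, and at most that obtained with the static
free energy as potential. The charm-quark mass that controls the fugacity is
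fixed by the free energy up to an explicit $1/m$ term. With the lattice-QCD
charm susceptibility, the lower bound on the $J/\psi$ equilibrium limit drops
by a factor of about 1.7 between $T$=156.5 and 177\,MeV, while that for the
$\psi'$ is nearly constant. We derive the resulting limits on regeneration in
Pb-Pb collisions at the Large Hadron Collider (LHC) for arbitrary reaction
rates.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}
Over the past fifteen years the recombination of charm and anticharm quarks
has become the accepted source of most of the $J/\psi$ mesons in central Pb-Pb
collisions at LHC, see Refs.~\cite{RRTF,Review} for reviews. The data are
compatible with statistical production at the phase boundary~\cite{SHMc} and
with continuous formation in the Quark-Gluon Plasma (QGP). A kinetic
description needs two transport parameters for each state $\Psi$, the
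inelastic rate $\Gamma_\Psi$ and the equilibrium limit $N_\Psi^{\rm eq}$. The
second depends exponentially on the binding energy, and hence on the choice of
heavy-quark potential.

Zhao and Rapp~\cite{ZR} bracketed this choice with a weak-binding scenario
(WBS), based on the static free energy, and a strong-binding scenario (SBS),
based on the internal energy. In both they predicted a nuclear modification
factor of about 0.8 in central collisions without shadowing, roughly a third
of the statistical value. Later work updated the inputs~\cite{WuRapp} and
coupled the regeneration to charm diffusion~\cite{DuRapp}. The most advanced
calculation of this kind uses lattice-constrained $T$-matrix interactions and
off-shell spectral functions~\cite{FWR}. In all of these the equilibrium limit
is the output of a particular model. Its model dependence was a central
question of Ref.~\cite{RRTF}, and a recent bottomonium study calls for more
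direct constraints on it from lattice QCD~\cite{WBR}.

The purpose of this paper is to supply such constraints. We replace the two
scenarios by an inequality, Eq.~(\ref{main}), which holds for a whole class of
Hamiltonians and requires neither narrow widths nor weak coupling. It shows
that the free energy, usually regarded as the weakest admissible potential,
sets an {\em upper} limit on the equilibrium abundance.

Several ingredients are known. Kim and Laine extracted thermal heavy-pair
densities from nonrelativistic correlators at euclidean time
$1/T$~\cite{KimLaine}. Charm-quark masses have been inferred from
susceptibilities~\cite{Petreczky,Altenkort}. The free energy has been related
to slow heavy-quark motion~\cite{SZ} and studied with path
integrals~\cite{Beraudo}. Our upper bound is a thermal analog of the fact that
the Born-Oppenheimer energy lies below the true ground-state
energy~\cite{Epstein}, and its proof uses standard trace
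inequalities~\cite{Simon}. To our knowledge the resulting bounds on the
equilibrium limit and on the regeneration yield are new.

We first write the equilibrium limit in euclidean form (Sec.~\ref{sec_rate})
and prove the bounds (Sec.~\ref{sec_bounds}). We then collect the lattice and
experimental input (Sec.~\ref{sec_input}), apply the results to Pb-Pb
collisions (Sec.~\ref{sec_yields}) and summarize (Sec.~\ref{sec_concl}).

\section{Rate Equation and Equilibrium Limit of Charmonia}
\label{sec_rate}
We consider the rate equation
\begin{equation}
\frac{\dd N_\Psi}{\dd\tau}=-\Gamma_\Psi(\tau)
\left[N_\Psi-\xi(\tau)\,N_\Psi^{\rm eq}(T)\right]
\label{rate}
\end{equation}
with an arbitrary rate $\Gamma_\Psi\geq0$. The factor $\xi$ equals one for
thermalized, uncorrelated and uniformly distributed charm quarks. Otherwise it
contains the relaxation factor of Ref.~\cite{ZR} and any enhancement from
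spatial correlations.

To define $N_\Psi^{\rm eq}$ microscopically, we take the Hamiltonian of one
pair at positions $X=({\bf x},\bar{\bf x})$ to be
\begin{equation}
H=2m+\frac{{\bf p}^2+\bar{\bf p}^2}{2m}+h(X)\ .
\label{ham}
\end{equation}
Here $h(X)$ is the Hamiltonian of the medium in the presence of two static
sources. It is a hermitian operator on the medium states and the heavy-quark
colors, and it need not commute with $h(X')$. We assume translation invariance
and neglect spin- and velocity-dependent forces. A periodic box of volume $V$
and an ultraviolet cutoff make the medium's state space finite, and $V$ is
taken large at the end. A single quark is described in the same way, with an
operator $h_c({\bf x})$. Without heavy quarks the medium has Hamiltonian $H_0$
and partition function $Z_0$, and $\beta=1/T$.

The lower bound on the charmonium density uses one further property,
\begin{equation}
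h(X)=H_0+v(X)+W(X)\ ,\quad \langle W(X)\rangle_0=0\ .
\label{split}
\end{equation}
The instantaneous potential $v$ generates the vacuum masses $M_\Psi$. The
operator $W$ couples the heavy color charges to the thermal medium, and its
average in the unperturbed medium vanishes by color neutrality.

Let $|\Phi\rangle$ be a color singlet with total momentum ${\bf P}$ and
normalized relative wave function $\phi({\bf r})$. Its euclidean correlator is
\begin{align}
G(t,{\bf P})&=\frac{1}{Z_0}\Tr_{\rm med}\!\left[e^{-(\beta-t)H_0}
\langle\Phi|e^{-tH}|\Phi\rangle\right]\nonumber\\
&=\int\dd\omega\,A(\omega,{\bf P})\,e^{-\omega t}\ .
\label{corr}
\end{align}
Inserting eigenstates $|a\rangle$ of $H_0$ and $|b\rangle$ of $H$ gives the
spectral function
\begin{equation}
A=\sum_{a,b}\frac{e^{-\beta E_a}}{Z_0}\,|\langle b|\Phi,a\rangle|^2\,
\delta(\omega-E_b+E_a)\ ,
\label{spec}
\end{equation}
which is nonnegative and normalized to one.

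Now give each charm quark and antiquark a fugacity $\gamma_c$. The number
operator of the mode $\Phi$ vanishes unless a pair is present, and in the
one-pair sector it equals $|\Phi\rangle\langle\Phi|$. To leading order in the
charm density its thermal average is therefore
$\gamma_c^2\,\Tr[e^{-\beta H}|\Phi\rangle\langle\Phi|]/Z_0
=\gamma_c^2\,G(\beta,{\bf P})$. With spin degeneracy $d_\Psi$,
\begin{equation}
N_\Psi^{\rm eq}=\gamma_c^2Vn_\Psi\ ,\quad
n_\Psi=d_\Psi\!\int\!\frac{\dd^3P}{(2\pi)^3}\,G(\beta,{\bf P})\ .
\label{npsi}
\end{equation}
Mass shift, width and line shape enter only through this one integral. For
$\phi$ one may take the vacuum wave function or, for the $J/\psi$, the
in-medium one that maximizes $n_\Psi$. Our bounds cover both definitions.

To the same order the number of pairs is $N_{c\bar c}=\gamma_cVn_c$, where
$n_c=Z_c/(VZ_0)$ and $Z_c$ is the partition function with one charm quark. At
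unit fugacity and charm chemical potential $\mu$, the charm pressure is
$2Tn_c\cosh(\mu/T)$. The dimensionless charm susceptibility is thus
$\chi_2^C=2n_c/T^3$, whether charm is carried by quarks, hadrons or broad
resonances. For a fireball with entropy $S=sV$ we obtain
\begin{equation}
N_\Psi^{\rm eq}=\kappa_\Psi(T)\frac{N_{c\bar c}^2}{S}\ ,\quad
\kappa_\Psi=\frac{s\,n_\Psi}{n_c^2}=\frac{4\,s\,n_\Psi}{(T^3\chi_2^C)^2}\ .
\label{kappa}
\end{equation}
The dilute limit is appropriate at LHC, where charmonia hold about one percent
of the charm quarks.

For comparison with quasiparticle models we define thermodynamic masses by
\begin{align}
n_c&=6\,(mT/2\pi)^{3/2}\,e^{-\beta m_{\rm th}}\ ,\nonumber\\
n_\Psi&=d_\Psi\,(mT/\pi)^{3/2}\,e^{-\beta M_{\rm th}}\ .
\label{masses}
\end{align}
The equilibrium limit then takes the familiar form
\begin{equation}
\kappa_\Psi=\frac{s\,d_\Psi}{36}\left(\frac{4\pi}{mT}\right)^{3/2}
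e^{\beta\varepsilon_{\rm th}}\ ,\quad
\varepsilon_{\rm th}=2m_{\rm th}-M_{\rm th}\ .
\label{saha}
\end{equation}
Thus $\varepsilon_{\rm th}$ is the binding energy that a narrow-width formula
must use in order to give the correct abundance. It need not equal the
distance between a peak and a threshold.

\section{Bounds from Static Free Energies}
\label{sec_bounds}
The free energies of a static pair and a static quark are
\begin{equation}
e^{-\beta F(r)}=\frac{\Tr\,e^{-\beta h(X)}}{Z_0}\ ,\quad
e^{-\beta F_Q}=\frac{\Tr\,e^{-\beta h_c}}{3Z_0}\ ,
\label{free}
\end{equation}
with traces over medium and color. Let $E_F$ be the bottom of the spectrum of
$H_F=2m+{\bf p}^2/m+F(r)$. We will show that
\begin{gather}
E_F\ \leq\ M_{\rm th}\ \leq\ M_\Psi\ ,\label{boundM}\\
m+F_Q\ \leq\ m_{\rm th}\ \leq\ m+F_Q+I/m\ ,\label{boundm}
\end{gather}
where
\begin{equation}
I=\int_0^{\beta/2}\dd t\;t\,\langle{\bf f}(t)\cdot{\bf f}(0)\rangle
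\label{I}
\end{equation}
and ${\bf f}=-\nabla h_c$ is the force on a static quark. The correlator in
Eq.~(\ref{I}) is the one that defines heavy-quark momentum
diffusion~\cite{CLM}, here taken with the cutoff of Eq.~(\ref{ham}). It does
not depend on $m$. Together, Eqs.~(\ref{boundM}) and (\ref{boundm}) give our
main result,
\begin{equation}
2m+2F_Q-M_\Psi\leq\varepsilon_{\rm th}\leq 2m+2F_Q-E_F+\frac{2I}{m}\ .
\label{main}
\end{equation}

We begin with $M_{\rm th}\leq M_\Psi$. For the vacuum wave function,
Eqs.~(\ref{split}) and (\ref{spec}) fix the first moment of the spectral
function,
\begin{equation}
\bar\omega=\big\langle\,\langle\Phi|H-H_0|\Phi\rangle\,\big\rangle_0
=M_\Psi+\frac{P^2}{4m}\ .
\end{equation}
Since $A$ is a probability distribution, Jensen's inequality gives
\begin{equation}
G(\beta,{\bf P})\geq G(t,{\bf P})^{\beta/t}\geq e^{-\beta\bar\omega}\ ,
\quad 0<t\leq\beta\ .
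\label{jensen}
\end{equation}
Integration over ${\bf P}$ proves the claim. Maximizing over $\phi$ can only
increase $n_\Psi$. The bound holds even if no peak survives in $A$, and the
middle term shows how correlator data at shorter times improve it.

To prove $M_{\rm th}\geq E_F$, consider the reduced density matrix
$\rho(X,X')=\Tr\langle X|e^{-\beta H}|X'\rangle/Z_0$. Let $k$ be the free
two-particle propagator for euclidean time $\beta/n$, which is a positive
Gaussian. The Trotter formula gives
\begin{align}
\rho(X_0,X_n)=\lim_{n\to\infty}&\int\prod_{j=1}^{n-1}\dd X_j
\prod_{j=1}^{n}k(X_{j-1}-X_j)\nonumber\\
&\times\frac{1}{Z_0}\Tr\prod_{j=1}^{n}e^{-\beta h(X_j)/n}\ .
\label{trotter}
\end{align}
Positive matrices obey H\"older's inequality,
$|\Tr\,B_1\cdots B_n|\leq\prod_j(\Tr B_j^n)^{1/n}$~\cite{Simon}. Hence, for
every path,
\begin{equation}
\frac{1}{Z_0}\Big|\Tr\prod_{j=1}^{n}e^{-\beta h(X_j)/n}\Big|
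\leq\exp\Big[-\frac{\beta}{n}\sum_{j=1}^{n}F(r_j)\Big]\ .
\end{equation}
With the right-hand side inserted, Eq.~(\ref{trotter}) becomes the Trotter
formula for two particles in the potential $F$. Their center of mass
${\bf R}$ moves freely, so that
\begin{equation}
|\rho({\bf R},{\bf r};{\bf R},{\bf r}')|\leq
\left(\frac{mT}{\pi}\right)^{3/2}
\langle{\bf r}|e^{-\beta H_F}|{\bf r}'\rangle\ .
\label{kernel}
\end{equation}
The singlet occupation cannot exceed the occupation summed over colors. The
sum over ${\bf P}$ sets the two center-of-mass coordinates equal. Therefore
\begin{align}
n_\Psi&\leq d_\Psi\int\dd^3r\,\dd^3r'\,\phi^*({\bf r})\,
\rho({\bf R},{\bf r};{\bf R},{\bf r}')\,\phi({\bf r}')\nonumber\\
&\leq d_\Psi\,(mT/\pi)^{3/2}\,
\big\langle\,|\phi|\,,e^{-\beta H_F}|\phi|\,\big\rangle\nonumber\\
&\leq d_\Psi\,(mT/\pi)^{3/2}\,e^{-\beta E_F}
\label{upper}
\end{align}
for every normalized $\phi$. This completes Eq.~(\ref{boundM}).

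We turn to the single quark. Let $\boldsymbol\Pi$ be the momentum of the
medium and write $h_c=h_c(0)$. Translating the medium to the position of the
quark~\cite{LLP} gives
\begin{equation}
Z_c=2e^{-\beta m}\sum_{\bf P}\Tr\,
e^{-\beta[({\bf P}-\boldsymbol\Pi)^2/2m+h_c]}\ .
\label{llp}
\end{equation}
Define $z=\sum_{\bf p}e^{-\beta p^2/2m}\to V(mT/2\pi)^{3/2}$. The
Golden-Thompson inequality, $\Tr\,e^{B+C}\leq\Tr\,e^Be^C$ for hermitian $B$
and $C$~\cite{Simon}, yields $Z_c\leq2e^{-\beta m}z\,\Tr\,e^{-\beta h_c}$.
This is $m_{\rm th}\geq m+F_Q$.

For the opposite direction we use the variational principle
$\ln Z\geq{\cal S}-\beta\langle E\rangle$, where ${\cal S}$ is the von Neumann
entropy of a trial state. With $\sigma=e^{-\beta h_c}/\Tr\,e^{-\beta h_c}$ and
$g({\bf p})=e^{-\beta p^2/2m}/z$, we choose the state with blocks
\begin{equation}
\varrho_{\bf P}=\sigma^{1/2}g({\bf P}-\boldsymbol\Pi)\,\sigma^{1/2}
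=\sum_{\bf q}g({\bf P}-{\bf q})\,\sigma^{1/2}Q_{\bf q}\,\sigma^{1/2},
\label{trial}
\end{equation}
where $Q_{\bf q}$ projects on $\boldsymbol\Pi={\bf q}$. The blocks sum to
$\sigma$, so $\langle h_c\rangle$ has its static value. The second form shows
that $\varrho$ is a mixture of product states, in each of which ${\bf P}$ has
entropy ${\cal S}(g)$. Concavity of the conditional entropy~\cite{LR} then
gives ${\cal S}(\varrho)-{\cal S}(\sigma)\geq{\cal S}(g)$.

The weights
$w_{{\bf q}{\bf q}'}=\Tr[\sigma^{1/2}Q_{\bf q}\sigma^{1/2}Q_{{\bf q}'}]$ sum
to one, and $g$ has zero mean. The kinetic energy is thus
\begin{equation}
\Big\langle\frac{p^2}{2m}\Big\rangle_g
+\sum_{{\bf q},{\bf q}'}w_{{\bf q}{\bf q}'}\frac{({\bf q}-{\bf q}')^2}{2m}\ .
\end{equation}
Expanding the square turns the second term into $[D(0)-D(\beta/2)]/m$, where
$D(t)=\Tr[\sigma e^{th_c}\boldsymbol\Pi e^{-th_c}\cdot\boldsymbol\Pi]$. (The
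difference is the skew information of Wigner and Yanase~\cite{WY}.) From
${\bf f}=i[\boldsymbol\Pi,h_c]$ we have
$D''(t)=\langle{\bf f}(t)\cdot{\bf f}(0)\rangle$, and $D(t)=D(\beta-t)$
implies $D'(\beta/2)=0$. Integration by parts gives $D(0)-D(\beta/2)=I$.
Collecting terms,
\begin{equation}
Z_c\geq2e^{-\beta m}\,z\,e^{-\beta I/m}\,\Tr\,e^{-\beta h_c}\ ,
\end{equation}
which completes Eq.~(\ref{boundm}).

We can now assess the two scenarios of Ref.~\cite{ZR}. Suppose first that the
singlet channel is modeled with abelian charges, as in Ref.~\cite{Beraudo},
and color only supplies the degeneracy of single quarks. Then $F$ is the
singlet free energy $F_1$, and $2m+2F_Q-E_F$ is the nonrelativistic WBS
binding energy. Hence
\begin{equation}
\varepsilon_{\rm th}\leq\varepsilon_B^{\rm WBS}+2I/m\ .
\label{wbs}
\end{equation}
Equality holds for the ground state when $h(X)=H_0+F(r)$, so the bound is
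attained. With dynamical color one has
$e^{-\beta F}=e^{-\beta F_1}+8e^{-\beta F_8}$. If the octet free energy obeys
$F_8\geq F_1$, then $F\geq F_1-T\ln9$, and Eq.~(\ref{wbs}) holds with $T\ln9$
added on the right. This version is looser because it also counts octet pairs.

The SBS instead assigns to the quark the mass $m+F_Q+TS_Q$, where
$S_Q=-\dd F_Q/\dd T$. As a thermodynamic mass this violates
Eq.~(\ref{boundm}) whenever $TS_Q>I/m$, and so for any sufficiently heavy
quark if $S_Q>0$. A potential stronger than $F$ can still be correct for the
reaction rates, since it can reproduce $F$ when accompanied by large
widths~\cite{LiuRapp}. At given $F$, however, it cannot raise $n_\Psi$ above
Eq.~(\ref{upper}).

\section{Lattice-QCD Input and Cross Sections}
\label{sec_input}
For charm quarks $I/m$ need not be small, so we take $n_c$ directly from
$\chi_2^C$. We restore relativistic kinematics in the ideal-gas densities
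through $f(M)=x^2K_2(x)/2\pi^2$, with $x=M/T$, and write
\begin{equation}
\kappa_\Psi=\kappa^0_\Psi\,e^{\delta/T}\ ,\quad
\kappa^0_\Psi=\frac{4\,(s/T^3)\,d_\Psi f(M_\Psi)}{(\chi_2^C)^2}\ .
\label{kappa0}
\end{equation}
Equation~(\ref{boundM}) states that $0\leq\delta\leq M_\Psi-E_F$. Thus
$\kappa^0_\Psi$ is a lower bound that involves no in-medium spectral
information.

We have not solved for $E_F$ with lattice free energies. For upper estimates
we use $\delta\leq50$\,MeV for the $J/\psi$, guided by the peak shift of
$-50(6)$\,MeV found on the lattice at $T$=185\,MeV~\cite{KPR}. This is an
estimate, not a proven bound. Equation~(\ref{npsi}) shows how $\delta$ can be
measured without analytic continuation, using extended operators of the kind
studied in Ref.~\cite{Larsen}.

The HotQCD continuum estimate of $\chi_4^C\simeq\chi_2^C$ agrees within
errors with a quark-model hadron gas for
$145\lesssim T\lesssim177$\,MeV~\cite{HotQCDc}. We use such a gas only to
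parametrize the lattice result. At $T_{pc}$=156.5\,MeV, Ref.~\cite{HotQCDc}
finds that known states supply about 88\% of the meson pressure, and that the
baryon pressure is 0.2843 times the meson pressure.

The $S$- and $P$-wave charmed mesons and their antiparticles have the
following multiplicities and masses in GeV: (4,\,1.867), (12,\,2.009),
(2,\,1.968), (6,\,2.112), (4,\,2.343), (24,\,2.417), (26,\,2.461),
(2,\,2.318), (6,\,2.535) and (10,\,2.569). They give
$\sum_ig_if(M_i)=2.92\times10^{-4}$ at $T_{pc}$. We neglect heavier known
mesons, which would add up to 5\%. Hence
\begin{equation}
\chi_2^C(T_{pc})\simeq\frac{1.2843}{0.88}\times2.92\times10^{-4}
=4.26\times10^{-4}\ .
\end{equation}
At other temperatures we scale the remainder, $1.34\times10^{-4}$, with
$f(M_r)$. We take $M_r$=2.7\,GeV and vary it between the $\Lambda_c$ mass,
2.29\,GeV, and 3.1\,GeV. The entropy density follows from the parametrization
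of Ref.~\cite{EoS}. The results are listed in Tab.~\ref{tab_kappa}. Lattice
errors are not included; an error of 10\% in $\chi_2^C$ gives 20\% in
$\kappa^0_\Psi$.

\begin{table}[t]
\caption{Lower bounds $\kappa_\Psi^0$ from Eq.~(\ref{kappa0}). The range shows
the variation of $M_r$, and the same relative range applies to the $\psi'$.
The mass $m_\chi$ is defined by $\chi_2^C=12f(m_\chi)$.}
\label{tab_kappa}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$T$ [MeV] & 145 & 156.5 & 166 & 177\\ \hline
$s/T^3$ & 4.14 & 5.57 & 6.84 & 8.24\\
$10^4\,\chi_2^C$ & 1.53 & 4.26 & 9.04 & 19.7\\
$m_\chi$ [GeV] & 1.80 & 1.77 & 1.73 & 1.69\\
$10^8\times3f(M_{J/\psi})$ & 1.09 & 4.68 & 13.4 & 39.0\\
$\kappa^0_{J/\psi}$ & 7.7 & 5.75 & 4.5 & 3.3\\
\quad range & 6.9--8.4 & -- & 4.0--5.0 & 2.5--4.2\\
$\kappa^0_{\psi'}$ & 0.169 & 0.171 & 0.165 & 0.151
\end{tabular}
\end{ruledtabular}
\end{table}

A model with narrow quarks of mass $m_c^*$ multiplies the equilibrium limit by
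$[f(m_\chi)/f(m_c^*)]^2$ at fixed charmonium mass. At 177\,MeV this factor is
0.17, 3.1 and 8.2 for $m_c^*$=1.5, 1.8 and 1.9\,GeV, a spread of about 50.
Equation~(\ref{kappa0}) removes this freedom. Varying both $M_r$ and $\delta$
leaves $\kappa_{J/\psi}$ between 2.5 and 5.5 at that temperature.

For 0-10\% Pb-Pb at $\sqrt{s}$=5.02\,ATeV we use
$\sigma_{c\bar c}\equiv\dd\sigma_{c\bar c}/\dd y=0.68$\,mb. This value is
inferred from the measured $D^0$ yield with an enlarged baryon
spectrum~\cite{ALICErev}, so it includes shadowing. The nuclear overlap is
$T_{AA}$=23.3\,mb$^{-1}$~\cite{ALICED}, and the inclusive $pp$ cross section
per unit rapidity is $\sigma_{J/\psi}$=5.64\,$\mu$b~\cite{ALICEpp}. A volume
of 5000\,fm$^3$ per unit rapidity at $T_{pc}$~\cite{SHMc} gives
$S=1.39\times10^4$. For other systems we scale $S$ with
$\dd N_{\rm ch}/\dd\eta$, which is 1765 in this class and 415 for
30-50\%~\cite{ALICEmult}, where $T_{AA}$=3.92\,mb$^{-1}$. For 0-5\% collisions
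at 2.76\,ATeV we keep the inputs of Ref.~\cite{ZR}, namely
$\sigma_{c\bar c}$=0.75\,mb (0.5\,mb with shadowing),
$\sigma_{J/\psi}$=4\,$\mu$b and $\dd N_{\rm ch}/\dd\eta$=1600, and take
$T_{AA}$=26.3\,mb$^{-1}$.

\section{Charmonium Yields in Pb-Pb Collisions}
\label{sec_yields}
Let ${\cal P}(\tau)=\exp[-\int_\tau^{\tau_f}\Gamma_\Psi\,\dd\tau']$ be the
probability to survive from time $\tau$ until freezeout. At conserved $S$ and
$N_{c\bar c}$, the solution of Eq.~(\ref{rate}) is
\begin{equation}
N_\Psi(\tau_f)={\cal P}(\tau_0)N_\Psi(\tau_0)
+\frac{N_{c\bar c}^2}{S}\int_{\tau_0}^{\tau_f}\!\dd\tau\,
\frac{\dd{\cal P}}{\dd\tau}\,\xi\,\kappa_\Psi\ .
\label{solution}
\end{equation}
The weight $\dd{\cal P}/\dd\tau=\Gamma_\Psi{\cal P}$ is nonnegative. Its
integral over a window $[\tau_1,\tau_2]$ is
$p={\cal P}(\tau_2)-{\cal P}(\tau_1)\leq1$, the probability that the last
inelastic reaction falls in that window. Let $\bar\xi$ be the average of $\xi$
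over the window with this weight. The contribution $R^{\rm reg}$ of the window
to the nuclear modification factor then satisfies
\begin{equation}
C\min\kappa^0_\Psi\ \leq\ \frac{R^{\rm reg}}{\bar\xi\,p}\ \leq\
C\max\big(\kappa^0_\Psi\,e^{\delta/T}\big)\ ,
\label{raa}
\end{equation}
where the extrema are taken over the window and
\begin{equation}
C=\frac{T_{AA}\,\sigma_{c\bar c}^2}{\sigma_\Psi\,S}\ .
\end{equation}
For given $\kappa_\Psi(T)$, its minimum or maximum is approached by a rate
concentrated at the corresponding time. A narrower interval therefore requires
information on the rate. All other contributions to the yield are positive, so
the lower bound also applies to the inclusive $R_{AA}$.

\begin{table}[t]
\caption{Limits on $R^{\rm reg}/(\bar\xi p)$ for direct $J/\psi$ formed at
$156.5\leq T\leq177$\,MeV, for the central values of Tab.~\ref{tab_kappa}. The
upper limit is given for $\delta$=0 and, in parentheses, for $\delta$=50\,MeV.
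An error of 15\% in $\sigma_{c\bar c}$ changes all entries by 30\%.}
\label{tab_raa}
\begin{ruledtabular}
\begin{tabular}{lccc}
System & $C$ & lower & upper\\ \hline
2.76\,ATeV, 0-5\% & 0.294 & 0.97 & 1.69 (2.33)\\
\quad with shadowing & 0.131 & 0.43 & 0.75 (1.03)\\
5.02\,ATeV, 0-10\% & 0.138 & 0.45 & 0.79 (1.09)\\
5.02\,ATeV, 30-50\% & 0.098 & 0.32 & 0.57 (0.78)
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab_raa} evaluates Eq.~(\ref{raa}) for the crossover region. The
upper entries for $\delta$=0 are the statistical-hadronization values. For
30-50\% collisions we have kept $\sigma_{c\bar c}$ fixed. With fewer than
three pairs per unit rapidity, $\bar\xi$ may differ appreciably from one
there.

The first row bears on the main finding of Ref.~\cite{ZR}. For $\delta$=0, a
$J/\psi$ population in full equilibrium that decouples at 177\,MeV lies below
the statistical value by a factor of 1.7 (1.4 to 2.3 when $M_r$ is varied).
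A deficit of this size follows from lattice thermodynamics and early
decoupling, with no need for incomplete equilibration during formation.
Conversely, an inclusive $R_{AA}\simeq0.8$ with these cross sections requires
$\bar\xi p\lesssim0.8$, whatever the potential.

At 5.02\,ATeV, thermalized charm and decoupling in the crossover
($\bar\xi p\simeq1$) imply a direct regenerated $R_{AA}$ of at least 0.45 in
central collisions. The measured inclusive value at midrapidity is close to
one~\cite{ALICEpsi}. It also contains feeddown and surviving primordial
$J/\psi$'s, and is compatible with our interval. The present error on
$\sigma_{c\bar c}$ is too large to locate the decoupling temperature within
the window.

For the $\psi'$ the result is simpler. Its larger mass compensates the
temperature dependence of $s/n_c^2$, so that $\kappa^0_{\psi'}$ varies by only
$\pm6\%$ between 145 and 177\,MeV for the central $M_r$. With $p$ now
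referring to this wider window, central collisions at 5.02\,ATeV must produce
\begin{equation}
\frac{\dd N_{\psi'}}{\dd y}\geq0.15\,\bar\xi p\,\frac{N_{c\bar c}^2}{S}
\simeq2.7\times10^{-3}\,\bar\xi p\ .
\end{equation}
The coefficient 0.15 drops to about 0.12 for the largest $M_r$. No assumption
about the $\psi'$ binding energy or melting temperature is needed.

\section{Conclusion}
\label{sec_concl}
We have expressed the equilibrium limit of charmonium transport through the
charm susceptibility and a euclidean correlator at time $1/T$. For the
Hamiltonians of Eqs.~(\ref{ham}) and (\ref{split}) we have proved that the
charmonium density lies between its vacuum-mass value and the value generated
by the static free energy. The thermodynamic quark mass exceeds $m+F_Q$ by at
most $I/m$. These statements hold at any coupling strength and width. They
replace the weak- and strong-binding scenarios for the equilibrium limit, and
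they provide a test for calculations with off-shell spectral functions. With
lattice input they limit the regeneration yield for arbitrary reaction rates.

The proofs do not cover spin- or velocity-dependent forces, and the yield
bounds presuppose a rate equation in which $\xi$ remains an input. The
numerical upper limits rest on an estimate of $\delta$, while the lower limits
do not. Our evaluation ends at 177\,MeV, but Eq.~(\ref{kappa}) applies
unchanged at higher temperatures. A lattice calculation of $G(1/T)$ and
$\chi_2^C$ on the same ensembles would fix the equilibrium limit throughout
the QGP phase, so that LHC data could be used to constrain the reaction rates.

\end{document}
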